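\documentclass[a4paper]{amsart}
\usepackage{enumerate}

\newcommand{\scc}{\operatorname{scc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Large girth and the conjecture of Alon and Tarsi]{Graphs of
large girth and\\ the conjecture of Alon and Tarsi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conjecture of Alon and Tarsi asks for a cycle cover of length at
most $7/5\cdot m$ in every bridgeless graph with $m$ edges. We prove it
for all bridgeless graphs of minimum degree at least $3$ and girth at
least $30$, with no further assumption on connectivity. More generally,
a bridgeless graph of girth $g$ whose threads have length at most $s$ is
covered by three cycles of total length less than $(4/3+2s/g)\cdot m$.
We also prove the conjecture for every subdivision of a cyclically
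$30$-edge-connected cubic graph. The general conjecture is not settled.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Karab\'a\v{s}, M\'a\v{c}ajov\'a, Nedela and \v{S}koviera
\cite{KMNS} study Berge's conjecture and the conjecture of Alon and
Tarsi on cubic graphs that are close to being $3$-edge-colourable. This
paper concerns the second conjecture. It replaces closeness to a
colouring by a hypothesis on the lengths of circuits.

\textbf{The 7/5-conjecture.} Write $\scc(G)$ for the least total length
of a family of cycles that covers the edges of a graph $G$. Alon and
Tarsi \cite{AT}, and independently Jaeger, conjectured that
$\scc(G)\le 7/5\cdot m$ whenever $G$ is bridgeless and has $m$ edges.
Equality holds for the Petersen graph. The classical general bound is
$5/3\cdot m$ \cite{AT,BJJ}. For cubic graphs, Luko\v{t}ka \cite{L}
obtained $212/135\cdot m$, and Candr\'akov\'a and Luko\v{t}ka \cite{CL}
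obtained $14/9\cdot m$ in the absence of $5$-cycles. No cubic graph has
a cover shorter than $4/3\cdot m$, and it is shown in \cite{KMNS} that
$4/3\cdot m+1$ suffices when the colouring defect equals $3$.

Two developments of 2026 bear on the problem. The cycle double cover
conjecture, a consequence of the $7/5$-conjecture, has been proved (see
the exposition \cite{O}). The Petersen colouring conjecture, which would
have implied the $7/5$-conjecture, has been refuted \cite{P}.

\textbf{Main results.} A \emph{thread} is a maximal path, possibly
closed, whose inner vertices have degree $2$. In a graph of minimum
degree at least $3$, every thread is a single edge.

\begin{theorem}\label{thm:main}
Let $G$ be a connected, loopless, bridgeless graph with $m\ge 1$ edges
that is not a circuit. If $G$ has girth $g$ and every thread has length
at most $s$, then $G$ has a cover by three cycles of total length at
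most
$$\Bigl(\frac43+\frac{2s}{g}\Bigr)m-3s .$$
\end{theorem}

In particular, the $7/5$-conjecture holds whenever $g\ge 30s$. For
minimum degree at least $3$, the upper bound on $\scc(G)/m$ tends to
$4/3$ as the girth grows, and this limit cannot be lowered. The graphs
concerned may contain edge cuts of size $2$ or $3$ and need not admit a
nowhere-zero $4$-flow.

Threads of any length can be allowed at the price of a connectivity
assumption.

\begin{theorem}\label{thm:subdiv}
Let $t\ge 2$ be an integer, and let $G$ be a subdivision of a cyclically
$2t$-edge-connected cubic graph. If $G$ has $m$ edges, then it has a
cover by three cycles of total length at most $(4/3+1/t)\cdot m$. For
$t=15$ this is the bound $7/5\cdot m$.
\end{theorem}

\textbf{Scope and earlier ideas.} These results fall short of the
$7/5$-conjecture. They say nothing new about snarks of small girth, and
they do not advance Berge's conjecture. The proofs are elementary.
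Building a cover from a $2$-factor $F$ and a $4$-flow on $G/F$ is a
standard method. The three cycles of Lemma~\ref{lem:cover} are of the
kind used by Kaiser et al.\ \cite{KKLNS} and in \cite{CL,L}, and the use
of spanning trees to produce flows is due to Jaeger \cite{J}. What is
added here is the observation that the two expensive colour classes of
the flow may be taken to be forests of $G/F$. Their size is then
controlled by the number of circuits of $F$ rather than by the number of
edges. I have not found the resulting bounds in the literature.

\textbf{Structure of the paper.} Section~\ref{sec:prelim} fixes the
terminology and quotes the results needed later.
Section~\ref{sec:cover} constructs the cover. The two theorems are
proved in Section~\ref{sec:proofs}, and Section~\ref{sec:remarks}
contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

\noindent Graphs are finite and may have parallel edges and loops. A
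\emph{cycle} is a set of edges in which every vertex has even degree,
and a \emph{circuit} is a connected $2$-regular graph. The symmetric
difference of edge sets $A$ and $B$ is denoted by $A+B$. A \emph{join}
of a graph $H$ is a set $J\subseteq E(H)$ such that $E(H)-J$ is a cycle.
Equivalently, every vertex has the same degree parity in $J$ as in $H$.
The sum of two joins is a cycle, and the sum of a join and a cycle is a
join. Every spanning tree contains a join, because the sum of all its
fundamental circuits contains every edge outside the tree.

For a $2$-factor $F$ of a cubic graph $K$, the graph $K/F$ is obtained
by contracting each circuit of $F$ to a vertex. Its edge set is the
perfect matching $M=E(K)-F$, and chords of circuits of $F$ become loops.
If $w$ is a nonnegative weight function on the edges, then $w(A)$ is the
total weight of a set $A$. The weight of a cycle cover is the sum of the
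weights of its members.

Four classical results will be used.

\begin{enumerate}[{\rm (R1)}]
\item (Edmonds \cite{E}.) In a bridgeless cubic graph, the vector with
all entries $1/3$ is a convex combination of characteristic vectors of
perfect matchings.
\item (Jaeger \cite{J}; see also \cite{Z}.) A graph with no edge cut of
size $1$ or $3$ has a nowhere-zero
$\mathbb{Z}_2\times\mathbb{Z}_2$-flow.
\item (Fleischner \cite[Lemma~III.26]{F}.) Let $v$ be a vertex of degree
at least $4$ in a connected bridgeless graph. Then some two edges at $v$
can be detached from $v$ and attached to a new common vertex so that the
graph stays connected and bridgeless.
\item (Nash-Williams \cite{NW}, Tutte \cite{T}.) A $2t$-edge-connected
graph has $t$ pairwise edge-disjoint spanning trees.
\end{enumerate}

The first lemma transfers the problem to weighted cubic graphs without
creating short circuits.

\begin{lemma}\label{lem:cubic}
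Let $G$, $m$, $g$ and $s$ be as in Theorem~\ref{thm:main}. There exist a
connected bridgeless cubic graph $K$ and a weight function
$w\colon E(K)\to\{0,1,\ldots,s\}$ such that
\begin{enumerate}[{\rm (i)}]
\item $w(E(K))=m$;
\item every circuit of $K$ has weight at least $g$; and
\item every cover of $K$ by three cycles yields a cover of $G$ by three
cycles whose length equals the weight of the original cover.
\end{enumerate}
\end{lemma}

\begin{proof}
While there is a vertex $v$ of degree at least $4$, apply (R3) to it and
join the new vertex to $v$ by an \emph{auxiliary} edge. The graph was
connected and bridgeless before this edge was added, so it remains so.
The new vertex has degree $3$, and the degree of $v$ drops by one.

The process ends with a connected bridgeless graph $G'$ of maximum
degree $3$. The auxiliary edges form a forest, and contracting them
gives back $G$. The vertices of degree $2$ in $G'$ are exactly those of
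$G$. Give weight $0$ to the auxiliary edges and weight $1$ to all other
edges. Obtain $K$ by replacing each thread of $G'$ with a single edge
carrying the weight of that thread. No weight exceeds $s$, and (i)
holds.

A cycle of $K$ corresponds to a cycle of $G'$. Contracting the auxiliary
edges turns the latter into a cycle of $G$, whose length is the weight
of the cycle we started with. This proves (iii). A circuit of $K$ yields
a nonempty cycle of $G$, since the auxiliary edges form a forest. A
nonempty cycle of $G$ has at least $g$ edges, which proves (ii).
\end{proof}

\section{A cover determined by two joins}\label{sec:cover}

\noindent Throughout this section, $K$ is a bridgeless cubic graph with
nonnegative edge weights $w$. We write $M$ for a perfect matching of
$K$ and $F=E(K)-M$ for the complementary $2$-factor.

\begin{lemma}\label{lem:lift}
For every cycle $S$ of $K/F$ there is a cycle $\tilde S$ of $K$ such
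that $\tilde S\cap M=S$ and $w(\tilde S\cap F)\le w(F)/2$.
\end{lemma}

\begin{proof}
Let $C$ be a circuit of $F$. An even number of its vertices are incident
with edges of $S$. If this number is $0$, choose no edge of $C$.
Otherwise these vertices cut $C$ into an even number of arcs. Colour the
arcs alternately with two colours, and choose the edges of the lighter
colour class. The edges chosen on all circuits of $F$, together with
$S$, form the required cycle.
\end{proof}

\begin{lemma}\label{lem:cover}
If $J_1$ and $J_2$ are disjoint joins of $K/F$, then $K$ has a cover by
three cycles of total weight at most
$$w(E(K))+\tfrac12\,w(F)+2\,w(J_1)+w(J_2).$$
\end{lemma}

\begin{proof}
Both $A=M-J_2$ and $S=J_1\cup J_2$ are cycles of $K/F$. Let $\tilde A$
and $\tilde S$ be the cycles of $K$ supplied by Lemma~\ref{lem:lift},
and consider
$$\tilde A,\qquad \tilde S,\qquad \tilde S+F .$$
The last two cycles together cover each edge of $F$ once and each edge
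of $S$ twice. The first one covers $M-J_2$. Since $J_2\subseteq S$,
every edge of $K$ is covered. The total weight is at most
$$\Bigl(w(M)-w(J_2)+\tfrac12\,w(F)\Bigr)
+\Bigl(w(F)+2\,w(J_1)+2\,w(J_2)\Bigr),$$
which is the stated bound.
\end{proof}

The next lemma provides a $2$-factor and two joins for which the last
two terms of this bound are small.

\begin{lemma}\label{lem:forests}
The matching $M$ can be chosen so that $w(F)\le 2/3\cdot w(E(K))$ and
$K/F$ has two disjoint joins, each with at most $k-1$ edges, where $k$
is the number of circuits of $F$.
\end{lemma}

\begin{proof}
Take a convex combination as in (R1), with all coefficients positive.
Each side of a $3$-edge-cut of a cubic graph has odd order, so every
perfect matching meets the cut. The average size of the intersection is
$1$. Hence every matching in the combination meets every $3$-edge-cut in
exactly one edge. The average weight of these matchings is $w(E(K))/3$,
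so one of them, say $M$, has at least this weight. Thus
$w(F)\le 2/3\cdot w(E(K))$.

An edge cut of $K/F$ is an edge cut of $K$ contained in $M$. Its size is
therefore neither $1$ nor $3$. By (R2), the graph $K/F$ has a
nowhere-zero $\mathbb{Z}_2\times\mathbb{Z}_2$-flow. The edges carrying
any two of the three nonzero values form a cycle, so the edges carrying
the third value form a join. This gives two disjoint joins.

Deleting the edges of a circuit from a join leaves a join. We may
therefore delete circuits, loops included, from each of the two joins
until it becomes a forest. The joins remain disjoint. Since $K/F$ has
$k$ vertices, each of them has at most $k-1$ edges.
\end{proof}

\section{Short cycle covers}\label{sec:proofs}

\noindent We first treat graphs of large girth.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K$ and $w$ from Lemma~\ref{lem:cubic}. Choose $F$ and joins $J_1$
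and $J_2$ by Lemma~\ref{lem:forests}, and let $k$ be the number of
circuits of $F$. Each of these circuits has weight at least $g$, so
$$k\le \frac{w(F)}{g}\le\frac{2m}{3g}.$$
No edge has weight greater than $s$, so $w(J_i)\le s(k-1)$ for $i=1,2$.
By Lemma~\ref{lem:cover}, the graph $K$ has a cover by three cycles of
weight at most
$$m+\frac m3+3s(k-1)\le\frac{4m}{3}+\frac{2sm}{g}-3s .$$
Lemma~\ref{lem:cubic}(iii) carries this cover over to $G$.
\end{proof}

Applying the theorem to each component with $s=1$ gives the following.

\begin{corollary}\label{cor:girth}
Every bridgeless graph with $m$ edges, minimum degree at least $3$ and
girth $g\ge 2$ satisfies $\scc(G)<(4/3+2/g)\cdot m$. Consequently,
$\scc(G)<3/2\cdot m$ if $g\ge 12$, and $\scc(G)<7/5\cdot m$ if
$g\ge 30$.
\end{corollary}

For subdivisions, the joins are controlled by their weight rather than
by their number of edges.

\begin{proof}[Proof of Theorem~\ref{thm:subdiv}]
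Let $K$ be the cubic graph of which $G$ is a subdivision. Weight each
edge of $K$ by the length of the corresponding thread, so that
$w(E(K))=m$. Consider any perfect matching $M$ of $K$ with complementary
$2$-factor $F$.

Every edge cut of $K/F$ separates two circuits of $K$. Hence $K/F$
either has a single vertex or is $2t$-edge-connected. By (R4), it has
$t$ pairwise edge-disjoint spanning trees, which are edgeless in the
former case. Each tree contains a join. Let $J_1$ be the lightest of
these $t$ joins and $J_2$ the second lightest. Then
$w(J_1)\le w(M)/t$ and $w(J_1)+w(J_2)\le 2w(M)/t$. By
Lemma~\ref{lem:cover}, there is a cover by three cycles of weight at
most
$$m+\tfrac12\,w(F)+\tfrac3t\,w(M).$$
Average this expression over the convex combination in (R1). The
averages of $w(F)$ and $w(M)$ are $2m/3$ and $m/3$, respectively. So for
some $M$ the expression is at most $(4/3+1/t)\cdot m$. The corresponding
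cover of $G$ has the required length.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{}
The parameter $s$ cannot be omitted from Theorem~\ref{thm:main}.
Replacing every edge of the Petersen graph with a thread of length $s$
gives a graph of girth $5s$ with $\scc(G)=7/5\cdot m$. Thus equality in
the conjecture occurs for $g=5s$, while Theorem~\ref{thm:main} gives
strict inequality for $g\ge 30s$.

\subsection{}
It is conjectured in \cite{KMNS} that no cyclically $4$-edge-connected
cubic graph other than the Petersen graph has $\scc(G)=7/5\cdot m$. By
Corollary~\ref{cor:girth}, a counterexample must contain a circuit of
length at most $29$.

\subsection{}
Lemma~\ref{lem:cover} cannot settle the $7/5$-conjecture on its own. In
the Petersen graph, $F$ consists of two $5$-cycles and both joins are
nonempty. The lemma then gives at best $23$, whereas a shortest cover
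has length $21$. Graphs in which short circuits are frequent require a
different argument.

\begin{thebibliography}{99}

\bibitem{AT} N. Alon, M. Tarsi, \emph{Covering multigraphs by simple
circuits}, SIAM J. Algebraic Discrete Methods \textbf{6} (1985),
345--350.

\bibitem{BJJ} J.-C. Bermond, B. Jackson, F. Jaeger, \emph{Shortest
coverings of graphs with cycles}, J. Combin. Theory Ser. B \textbf{35}
(1983), 297--308.

\bibitem{CL} B. Candr\'akov\'a, R. Luko\v{t}ka, \emph{Short cycle covers
on cubic graphs by choosing a $2$-factor}, SIAM J. Discrete Math.
\textbf{30} (2016), 2086--2106.

\bibitem{E} J. Edmonds, \emph{Maximum matching and a polyhedron with
$0,1$-vertices}, J. Res. Nat. Bur. Standards Sect. B \textbf{69} (1965),
125--130.

\bibitem{F} H. Fleischner, \emph{Eulerian Graphs and Related Topics},
Part~1, Vol.~1, Ann. Discrete Math. 45, North-Holland, Amsterdam, 1990.

\bibitem{J} F. Jaeger, \emph{Flows and generalized coloring theorems in
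graphs}, J. Combin. Theory Ser. B \textbf{26} (1979), 205--216.

\bibitem{KKLNS} T. Kaiser, D. Kr\'al', B. Lidick\'y, P. Nejedl\'y,
R. \v{S}\'amal, \emph{Short cycle covers of graphs with minimum degree
three}, SIAM J. Discrete Math. \textbf{24} (2010), 330--355.

\bibitem{KMNS} J. Karab\'a\v{s}, E. M\'a\v{c}ajov\'a, R. Nedela,
M. \v{S}koviera, \emph{Cubic graphs of colouring defect 3 and
conjectures of Berge and Alon-Tarsi}, arXiv:2505.17569.

\bibitem{L} R. Luko\v{t}ka, \emph{Short cycle covers of cubic graphs and
intersecting $5$-circuits}, arXiv:1901.10718.

\bibitem{NW} C. St. J. A. Nash-Williams, \emph{Edge-disjoint spanning
trees of finite graphs}, J. London Math. Soc. \textbf{36} (1961),
445--450.

\bibitem{O} S. Oum, \emph{A proof of the cycle double cover conjecture
by OpenAI: An exposition}, arXiv:2607.16356.

\bibitem{P} B. Putman, \emph{A 112-vertex counterexample to the Petersen
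coloring conjecture}, arXiv:2608.10012.

\bibitem{T} W. T. Tutte, \emph{On the problem of decomposing a graph
into $n$ connected factors}, J. London Math. Soc. \textbf{36} (1961),
221--230.

\bibitem{Z} C.-Q. Zhang, \emph{Integer Flows and Cycle Covers of
Graphs}, Marcel Dekker, New York, 1997.

\end{thebibliography}
\end{document}
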